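\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\renewcommand{\theresult}{\Alph{result}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Brk}{\mathcal{B}^{\mathrm{rk}}_{\pm}}
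\newcommand{\dB}{\widehat{d_B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tor}{Tor}

\title[The stability constant of the rank exact decomposition]{The stability constant of the rank exact decomposition\\ is linear in the number of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rank exact decomposition of an $n$-parameter persistence module is the signed barcode obtained from its minimal resolution by hook modules. Botnan, Oppermann, Oudot and Scoccola proved that it is stable under signed bottleneck matchings, with Lipschitz constant $(2n-1)^2$. We lower this constant to $2n-1$, which is optimal for $n\leq 2$. We also prove that, for every $n$ and over every field, the constant cannot be smaller than $n/4$, so its order of growth is exactly linear. The lower bound already holds for hook-decomposable and for rectangle-decomposable modules. It shows that the constants in Bjerkevik's matching theorems have the right order, and it disproves his conjecture on constrained invertibility problems. The examples come from twisted sheaves on a thickening of projective space.
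\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and objectives}
A persistence module with several parameters has no barcode in the classical sense. One substitute is to resolve the module by simple pieces, and to record those pieces with a sign given by the parity of their homological degree. Free resolutions give the multigraded Betti numbers in this way. Resolutions by hook modules \cite{BOO} give the rank exact decomposition, which determines the rank invariant.

Both invariants are stable. In $n\geq2$ parameters, Oudot and Scoccola \cite[Theorem~1.1]{OS} obtained the Lipschitz constant $n^2-1$ for Betti numbers. Botnan, Oppermann, Oudot and Scoccola \cite[Theorem~6.1]{BOOS} obtained $(2n-1)^2$ for the rank exact decomposition. To our knowledge these constants have not been improved; see the survey \cite{BBS}. The stability theorem for resolutions in \cite{AP} concerns different distances.

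Each constant is a product of two factors that are linear in $n$. The first comes from Bjerkevik's method for matching the summands of interleaved modules \cite{Bj21}, and the second from the length of the resolutions. It was not known whether either factor has to grow. Bjerkevik showed that his constant $2n-1$ for rectangles is optimal when $n=2$, and left the case $n\geq3$ open. He later made a conjecture on zero patterns of matrices that would give a matching constant independent of $n$ \cite[Section~6]{Bj25}. Our objective is to decide the role of both factors. We show that the second can be removed entirely, and that the first is necessary up to a bounded multiple.

\subsection{Mathematical framework and contributions}
We work with finitely presentable (\emph{fp}) modules over $\R^n$, with coefficients in an arbitrary field $\kk$, and write $d_I$ for the interleaving distance. An \emph{$\eps$-matching} between two multisets of indecomposables is a partial bijection that pairs only $\eps$-interleaved modules, and leaves out only modules that are $\eps$-interleaved with zero. The bottleneck distance $d_B$ is the infimum of such $\eps$. For pairs of multisets, one sets
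\[
\dB\big((\mathcal C_+,\mathcal C_-),(\mathcal D_+,\mathcal D_-)\big)=d_B(\mathcal C_+\cup\mathcal D_-,\ \mathcal D_+\cup\mathcal C_-).
\]
The \emph{rank exact decomposition} $\Brk(M)$ is the pair formed by the summands of even degree and the summands of odd degree in the minimal rank projective resolution of $M$.

\begin{result}[Theorem~\ref{thm:upper}]\label{res:A}
For all $n\geq1$ and all fp modules $M$ and $N$ over $\R^n$,
\[
\dB\big(\Brk(M),\Brk(N)\big)\leq(2n-1)\,d_I(M,N).
\]
\end{result}

This is the constant that \cite[Proposition~4.3]{BOOS} gives when $M$ and $N$ are themselves sums of hooks. The proof starts from the persistent Schanuel lemma of \cite{OS,BOOS}, which interleaves two sums of hooks after shifting each summand according to its homological degree. Matching the shifted summands and then undoing the shifts would give $4n-3$. We reach $2n-1$ by running Bjerkevik's triangularity argument with an order that takes the homological degree into account.

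Our second result goes in the opposite direction.

\begin{result}[Theorem~\ref{thm:lower}]\label{res:B}
For every $n\geq1$ and every field, there are $1$-interleaved finite sums of hook modules $M$ and $N$ over $\R^n$ with
\[
\dB\big(\Brk(M),\Brk(N)\big)\geq n/4.
\]
There are also $1$-interleaved finite sums of rectangle modules over $\R^n$, and of free modules over $\R^{2n}$, whose barcodes are at bottleneck distance at least $n/4$.
\end{result}

Let $c_n$ be the smallest constant that can replace $2n-1$ in Result~\ref{res:A}. Together with Bjerkevik's example (Example~\ref{ex:bjerkevik}), the two results give
\[
c_1=1,\qquad c_2=3,\qquad n/4\leq c_n\leq 2n-1\quad\text{for all }n.
\]
We do not determine the exact value of $c_n$ for $n\geq3$.

The examples of Result~\ref{res:B} are not explicit. They are built from a free complex with nonzero Euler characteristic on which $(z_1\cdots z_n)^2$ is null-homotopic modulo $(z_1^n,\dots,z_n^n)$. The obstruction to such a homotopy is a degree two cohomology class on $\PP^{n-1}$. We regard it as a Brauer class on a first-order thickening, and remove it with a twisted perfect complex. The model for this step is Gabber's theorem on the Brauer group \cite{dJ}.

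We end with three consequences.

\begin{result}[Corollaries~\ref{cor:betti}, \ref{cor:universal} and \ref{cor:CI}]
Multigraded Betti numbers in $n$ parameters are stable with constant $n+1$, and the best constant is at least $\lfloor n/2\rfloor/4$. The universality theorem of \cite{BOOS} holds with constant $2n-1$. Bjerkevik's conjecture on constrained invertibility problems is false over every field.
\end{result}

\section{Background and notation}

Adding a real number to a vector means adding it to every coordinate, and $|a|$ denotes the sum of the coordinates of $a$. The shift of a module is $M[\eps](r)=M(r+\eps)$. Morphisms $M\to N[\eps]$ and $N\to M[\eps]$ form an $\eps$-interleaving if their composites are the structure morphisms $M\to M[2\eps]$ and $N\to N[2\eps]$.

\subsection{Hook modules}\label{sec:hooks}
Let $a\in\R^n$ and $b\in\R^n\cup\{\infty\}$, with $a\leq b$ and $a\neq b$. The \emph{hook module} $\LL_{a,b}$ has one generator, at $a$, which is set to zero at $b$. There is no relation if $b=\infty$, and we then call the hook \emph{infinite}.

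If $a'\leq a$ and $b'\leq b$, there is a \emph{canonical} morphism $\LL_{a,b}\to\LL_{a',b'}$, which takes the generator to the image of the generator. It is zero exactly when $b'\leq a$. Every nonzero morphism between hooks is a multiple of a canonical one. Composites of canonical morphisms are canonical, and so are the structure morphisms $\LL_{a,b}\to\LL_{a,b}[\delta]$. It follows that $\LL_{a,b}$ is $\delta$-interleaved with zero exactly when $\|b-a\|_\infty\leq2\delta$. It also follows that two hooks are $\delta$-interleaved if their corresponding endpoints are within $\ell^\infty$-distance $\delta$.

\subsection{Rank projective resolutions}
A short exact sequence is \emph{rank exact} if the ranks of the structure morphisms are additive along it. We need only the following facts about resolutions relative to these sequences.

\begin{theorem}[{\cite[Theorems~2.7 and 5.18, Proposition~2.9]{BOOS}}]\label{thm:facts}
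Let $M$ and $N$ be fp modules over $\R^n$.
\begin{enumerate}
\item $M$ has a minimal rank projective resolution, of length at most $2n-2$, whose terms are finite sums of hooks. A finite sum of hooks is its own minimal resolution.
\item Let $P_\bullet\to M$ and $Q_\bullet\to N$ be such resolutions. If $M$ and $N$ are $\eps$-interleaved, then so are
\[
P_0\oplus Q_1[\eps]\oplus P_2[2\eps]\oplus\cdots\quad\text{and}\quad Q_0\oplus P_1[\eps]\oplus Q_2[2\eps]\oplus\cdots.
\]
\end{enumerate}
\end{theorem}

Part (2) was first proved for free resolutions, in \cite{OS}.

\subsection{Twisted sheaves and $K$-theory}
This subsection is used only in Section~\ref{sec:complex}. Let $Z$ be a quasi-compact separated $\kk$-scheme with a finite open cover $\{U_i\}$, and let $\alpha=(\alpha_{ijl})$ be a \v Cech $2$-cocycle of units. An \emph{$\alpha$-twisted sheaf} is a family of sheaves $\cG_i$ on the $U_i$, with isomorphisms $\gamma_{ij}\colon\cG_j\to\cG_i$ on the overlaps, such that $\gamma_{ii}=1$, $\gamma_{ji}=\gamma_{ij}^{-1}$ and $\gamma_{ij}\gamma_{jl}\gamma_{li}=\alpha_{ijl}$. Tensoring an $\alpha^{-1}$-twisted sheaf with an $\alpha$-twisted one gives an ordinary sheaf.

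Let $\Perf(Z,\alpha)$ be the dg category of twisted complexes that are perfect on each $U_i$. For a $\kk$-algebra $D$, put $\Perf_D(Z,\alpha)=\Perf(Z,\alpha)\otimes_\kk\Perf(D)$. This is the thick subcategory of twisted complexes of right $\cO_Z\otimes_\kk D$-modules generated by the objects $\cG\otimes_\kk D$, with $\cG$ perfect. We omit $\alpha$ when it is trivial, and write $K$ for nonconnective algebraic $K$-theory.

\begin{theorem}[Thomason--Trobaugh, To\"en]\label{thm:descent}
The presheaf of spectra $U\mapsto K(\Perf_D(U,\alpha))$ on the quasi-compact open subsets of $Z$ satisfies Zariski descent.
\end{theorem}

This is the twisted form of the Mayer--Vietoris theorem of \cite{TT}. Indeed, by \cite[Theorem~0.2]{To} the twisted derived category has a compact generator that is also a local generator, so $\Perf(U,\alpha)=\Perf(Z,\alpha)\otimes_{\Perf(Z)}\Perf(U)$. Descent for localizing invariants \cite[Proposition~5.15]{CM} then applies to $\mathcal C\mapsto K(\Perf_D(Z,\alpha)\otimes_{\Perf(Z)}\mathcal C)$.

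\begin{theorem}[Goodwillie \cite{Go}]\label{thm:goodwillie}
Let $f$ be a surjective ring homomorphism with nilpotent kernel. Then $K_q(f)\otimes\Q\cong HC_{q-1}(f\otimes\Q)$ for $q\geq1$, where both sides are relative groups and $HC$ is cyclic homology over $\Q$.
\end{theorem}

For $q\leq0$, the groups $K_q(f)$ vanish by the classical nil-invariance of lower $K$-theory. We apply these theorems with the following coefficients, which are constructed in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:D}
There is a division $\kk$-algebra $D$ with the following properties.
\begin{enumerate}
\item $HC_*(B\otimes_\kk D\otimes_\Z\Q)=0$ for every $\kk$-algebra $B$.
\item For every finite set $Q\subseteq D$ and every $\delta>0$, there is a finite dimensional $\kk$-subspace $V\neq0$ of $D$ with $\dim(V+QV)\leq(1+\delta)\dim V$.
\end{enumerate}
In positive characteristic one can take $D=\kk$.
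\end{lemma}

\section{Bottleneck stability of the rank exact decomposition}

In this section we prove Result~\ref{res:A}. The main step is a matching theorem for hooks that have been shifted by different amounts. Its proof adapts the rank argument of \cite{Bj21}.

\begin{proposition}\label{prop:shifted}
Let $\{\LL_u\}_{u\in X}$ and $\{\LL_v\}_{v\in Y}$ be finite families of hooks over $\R^n$. Let $\eps>0$, and let $k_u\in\{0,\dots,2n-2\}$ for each $u\in X\sqcup Y$. If
\[
\bigoplus_{u\in X}\LL_u[k_u\eps]\quad\text{and}\quad\bigoplus_{v\in Y}\LL_v[k_v\eps]
\]
are $\eps$-interleaved, then there is a $(2n-1)\eps$-matching between the unshifted families.
\end{proposition}

\begin{proof}
Rescale so that $\eps=1$, and put $c=2n-1$. Give each hook a \emph{position} $p(u)=(a_u,b_u)\in\R^{2n}$. For a finite hook these are its endpoints. For an infinite hook, $a_u$ is the grade of the generator and $b_u=a_u+\lambda$, with $\lambda$ a large constant. Call $u$ and $v$ \emph{near} if $\|p(u)-p(v)\|_\infty\leq c$, and call $u$ \emph{long} if $\|b_u-a_u\|_\infty>2c$. We take $\lambda$ so large that infinite hooks are long, and that, whenever $u$ is infinite and $v$ is finite, they are not near and $b_v\leq b_u-2n$.

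Near hooks are $c$-interleaved, and hooks that are not long are $c$-interleaved with zero. So we look for a matching of near hooks that covers all the long ones. Define
\[
\Phi(u)=|p(u)|-(2n-1)k_u .
\]

The interleaving has components $\LL_u\to\LL_v[1+k_v-k_u]$, for $u\in X$ and $v\in Y$. Write each nonzero component as $F_{vu}$ times the canonical morphism, and put $F_{vu}=0$ for the others. The opposite morphism gives a matrix $G=(G_{uv})$ in the same way. We make two claims.

\smallskip
\emph{Claim 1. If $F_{vu}\neq0$ and $u,v$ are not near, then $\Phi(v)<\Phi(u)$. Symmetrically, if $G_{uv}\neq0$ and $u,v$ are not near, then $\Phi(u)<\Phi(v)$.}

Let $\kappa=k_v-k_u$. By Section~\ref{sec:hooks} and the choice of $\lambda$, every coordinate of $p(v)-p(u)$ is at most $1+\kappa$, and $1+\kappa\leq c$. As $u$ and $v$ are not near, one coordinate is less than $-c$. Hence
\[
|p(v)|-|p(u)|<(2n-1)(1+\kappa)-c=(2n-1)\kappa,
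\]
which proves the claim.

\smallskip
\emph{Claim 2. If $u,u'\in X$ are long and $(GF-1)_{u'u}\neq0$, then $\Phi(u')<\Phi(u)$.}

Let $\kappa=k_{u'}-k_u$. The hypothesis implies that there is a canonical morphism $\LL_u\to\LL_{u'}[2+\kappa]$, and the interleaving identity says that $(GF-1)_{u'u}$ times this morphism is zero. So the canonical morphism is itself zero, that is, $b_{u'}\leq a_u+2+\kappa$. Both hooks are long, so $|a_{u'}|<|b_{u'}|-2c$ and $|a_u|<|b_u|-2c$. Therefore
\[
|p(u')|<2|b_{u'}|-2c\leq2|a_u|+2n(2+\kappa)-2c<|p(u)|+2n(2+\kappa)-4c .
\]
Since $\kappa\leq2n-2$, we get $\Phi(u')-\Phi(u)<4n+\kappa-4c\leq2-2n\leq0$.

\smallskip
Now let $S\subseteq X$ be a set of long hooks, and let $N\subseteq Y$ consist of the hooks that are near some element of $S$. In terms of submatrices,
\[
G_{S,N}F_{N,S}-1=(GF-1)_{S,S}-G_{S,Y\setminus N}F_{Y\setminus N,S}.
\]
By the two claims, the $(u',u)$ entry of the right side vanishes unless $\Phi(u')<\Phi(u)$. Thus $G_{S,N}F_{N,S}$ is unitriangular, and $N$ has at least as many elements as $S$. Hall's theorem gives a matching of near hooks covering the long elements of $X$. By symmetry, another one covers the long elements of $Y$. The Mendelsohn--Dulmage theorem \cite{MD} combines them into one matching that covers both sets.
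\end{proof}

\begin{theorem}\label{thm:upper}
For all fp modules $M$ and $N$ over $\R^n$, we have $\dB(\Brk(M),\Brk(N))\leq(2n-1)\,d_I(M,N)$.
\end{theorem}

\begin{proof}
Let $\eps>d_I(M,N)$, and let $P_\bullet$ and $Q_\bullet$ be the minimal rank projective resolutions. Let $X$ index the summands of the $P_k$ with $k$ even and of the $Q_k$ with $k$ odd, and let $Y$ index the remaining summands. Let $k_u$ be the homological degree of $u$. By Theorem~\ref{thm:facts}, the hypotheses of Proposition~\ref{prop:shifted} hold. The resulting matching shows that $\dB(\Brk(M),\Brk(N))\leq(2n-1)\eps$.
\end{proof}

\section{A linear lower bound}

In Section~\ref{sec:config} we reduce Result~\ref{res:B} to a statement about matrices. In Section~\ref{sec:complex} we construct the complex described in the introduction. In Section~\ref{sec:finite} we turn that complex into the required matrices.

\subsection{Configurations}\label{sec:config}

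\begin{definition}
An \emph{$\eps$-configuration} in $\R^m$ consists of finite sets $X$ and $Y$, a map $p\colon X\sqcup Y\to\R^m$, and mutually inverse matrices $F=(F_{vu})$ and $G=(G_{uv})$ over $\kk$, such that
\[
F_{vu}\neq0\implies p(v)\leq p(u)+\eps,\qquad G_{uv}\neq0\implies p(u)\leq p(v)+\eps .
\]
Its \emph{cost} is the minimum, over all bijections $\sigma\colon X\to Y$, of $\max_u\|p(u)-p(\sigma u)\|_\infty$.
\end{definition}

The passage between $2n$ parameters and $n$ parameters in the next lemma follows \cite{Bj21} and \cite[Section~4.2]{BOOS}.

\begin{lemma}\label{lem:config}
An $\eps$-configuration in $\R^{2n}$ of cost $\delta$ gives two $\eps$-interleaved finite sums of hooks over $\R^n$ whose barcodes are at bottleneck distance at least $\delta$. The same holds for rectangle modules over $\R^n$ and for free modules over $\R^{2n}$.
\end{lemma}

\begin{proof}
Choose $\lambda$ such that $b+\lambda\geq a+2\delta+1$ for every position $(a,b)$, and assign to that position the hook $\LL_{a,b+\lambda}$. Multiplying canonical morphisms by the entries of $F$ and $G$ gives an $\eps$-interleaving between the sums over $X$ and over $Y$.

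Let $\delta'<\delta$. None of these hooks is $\delta'$-interleaved with zero, so a $\delta'$-matching would be a bijection. Both morphisms of a $\delta'$-interleaving between two of the hooks are nonzero, which forces their positions to be within distance $\delta'$. This contradicts the definition of the cost. The same proof applies to the rectangles $\prod_i[a_i,b_i+\lambda)$, and to the free modules generated at the points $(a,b)$.
\end{proof}

\begin{example}\label{ex:bjerkevik}
The following is a version of \cite[Example~5.2]{Bj21}. Place $X$ at $(0,0,0,0)$, $(-2,-2,2,2)$, $(-2,0,0,2)$, and $Y$ at $(-3,1,1,1)$, $(-1,-1,-1,3)$, $(-1,-1,1,1)$. With
\[
F=\begin{pmatrix}1&0&1\\0&1&1\\1&1&1\end{pmatrix},\qquad G=\begin{pmatrix}0&-1&1\\-1&0&1\\1&1&-1\end{pmatrix},
\]
this is a $1$-configuration. The first two points of $X$ are at distance $3$ from the first two points of $Y$, so the cost is at least $3$. Hence $c_2=3$. Two points of $\R^2$ at distance $1$ show likewise that $c_1=1$.
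\end{example}

\subsection{A complex with nonzero Euler characteristic}\label{sec:complex}
Let $D$ be as in Lemma~\ref{lem:D}, and put
\[
R=\kk[z_1,\dots,z_n],\qquad I=(z_1^n,\dots,z_n^n),\qquad t=(z_1\cdots z_n)^2 .
\]
For a bounded complex $C$ of free modules of finite rank, $\chi(C)$ denotes the alternating sum of the ranks.

\begin{proposition}\label{prop:complex}
There is a bounded complex $C$ of free right $R\otimes_\kk D$-modules of finite rank such that $\chi(C)>0$ and multiplication by $t$ is null-homotopic on $C/IC$.
\end{proposition}

\begin{proof}
We use the Koszul complex on projective space, as in geometric proofs of the Brian\c con--Skoda theorem. Let $\PP=\operatorname{Proj}R$, with structure sheaf $\cO$ and open sets $U_i=\{z_i\neq0\}$. Let $\theta_1,\dots,\theta_n$ be a basis of $\kk^n$, and consider
\[
\cK_2\xrightarrow{\ \partial\ }\cK_1\xrightarrow{\ \partial\ }\cK_0,\qquad \cK_j=\textstyle\bigwedge^j\kk^n\otimes\cO((2-j)n),\qquad \partial\theta_i=z_i^n .
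\]
Write $\cK_+$ for the complex $[\cK_2\to\cK_1]$, with $\cK_1$ in degree zero. It comes with a morphism $\partial\colon\cK_+\to\cK_0$. The element $t$ is a section of $\cK_0$.

\smallskip
\emph{Step 1: a Brauer class.} The sections
\[
\eta_i=\frac{t}{z_i^n}\,\theta_i\in\cK_1(U_i),\qquad \eta_{ij}=\frac{t}{z_i^nz_j^n}\,\theta_i\wedge\theta_j\in\cK_2(U_i\cap U_j)
\]
satisfy $\partial\eta_i=t$ and $\partial\eta_{ij}=\eta_j-\eta_i$. So $\xi_{ijl}=\eta_{ij}+\eta_{jl}+\eta_{li}$ is a $2$-cocycle with values in $\cZ=\ker(\cK_2\to\cK_1)$. Let $\PP'$ be the scheme with the same underlying space as $\PP$ and with structure sheaf $\cO'=\cO\oplus\cZ$, where $\cZ^2=0$. Then $\alpha=1+\xi$ is a $2$-cocycle of units on $\PP'$. It acts as the identity on $\cO$-modules, so we may regard those as $\alpha$-twisted $\cO'$-modules.

On $U_i$, let $\cH_i=\cO\oplus\cK_2$, where $\zeta\in\cZ$ acts by $(f,\omega)\mapsto(0,f\zeta)$. The maps $\gamma_{ij}(f,\omega)=(f,\omega+f\eta_{ij})$ glue these to an $\alpha$-twisted sheaf $\cH$, with an exact sequence
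\[
0\to\cK_2\to\cH\to\cO\to0 .
\]
The maps $\cH_i\to\cK_1$ given by $(f,\omega)\mapsto f\eta_i+\partial\omega$ are $\cO'$-linear and compatible with the $\gamma_{ij}$. They define a morphism of complexes $[\cK_2\to\cH]\to\cK_+$. Its composite with $\partial$ is the quasi-isomorphism $[\cK_2\to\cH]\to\cO$ followed by $t$. We conclude that
\begin{equation}\label{eq:factor}
t\colon\cO\to\cK_0\ \text{ factors through }\ \partial\colon\cK_+\to\cK_0\ \text{ in the derived category of $\alpha$-twisted sheaves.}
\end{equation}

\smallskip
\emph{Step 2: a twisted complex of positive rank.} Restriction from $\PP'$ to $\PP$ gives a map
\[
\rho\colon K(\Perf_D(\PP',\alpha^{-1}))\longrightarrow K(\Perf_D(\PP)).
\]
By Theorem~\ref{thm:descent}, $\rho$ is a finite limit of the corresponding maps over the intersections $U$ of the sets $U_i$. Each such $U$ is affine, and $\alpha$ is trivial on it. The map over $U$ is therefore induced by the surjection $\cO'(U)\otimes_\kk D\to\cO(U)\otimes_\kk D$, whose kernel has square zero. By Theorem~\ref{thm:goodwillie} and Lemma~\ref{lem:D}(1), it is a rational equivalence. Hence so is $\rho$.

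A positive multiple of $[\cO\otimes_\kk D]$ thus lies in the image of $\rho$ on $K_0$. Every class in $K_0$ is the class of an object. So there is $\cF'\in\Perf_D(\PP',\alpha^{-1})$ whose restriction $\cF$ to $\PP$ has positive rank. Here the rank is the Euler characteristic, over $D$, of the derived fiber at $[1:\dots:1]$.

The functor $\cF'\otimes^{\mathbf L}_{\cO'}-$, followed by restriction of scalars along $\cO\to\cO'$, takes $\alpha$-twisted complexes to ordinary complexes of $\cO\otimes_\kk D$-modules. On complexes of $\cO$-modules it agrees with $\cF\otimes^{\mathbf L}_\cO-$. Applying it to \eqref{eq:factor}, we see that $t\colon\cF\to\cF\otimes\cK_0$ factors through $\cF\otimes\cK_+$ in the ordinary derived category.

\smallskip
\emph{Step 3: global sections.} Let $\Gamma(\cG)=\bigoplus_{d\geq0}\mathbf R\Gamma(\PP,\cG(d))$, computed with \v Cech complexes, and put $C=\Gamma(\cF)$. By Serre's finiteness theorem and Hilbert's syzygy theorem, $\Gamma$ takes perfect complexes on $\PP$ to perfect complexes of graded $R$-modules. So $C$ is a perfect complex of graded $R\otimes_\kk D$-modules.

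For $r\geq0$, the complex $\Gamma(\cF(r))$ is a subcomplex of $C(r)$. The twists $0$, $n$ and $2n$ occurring in the $\cK_j$ are nonnegative. So $\Gamma(\cF\otimes\cK_+)$ is a subcomplex of $C\otimes_RK_+$, where $K_+=[\bigwedge^2R^n\to R^n]$ is the corresponding part of the Koszul complex over $R$, and where we now forget the grading. By Step 2, multiplication by $t$ on $C$ factors through $C\otimes_RK_+\to C$ in the derived category. The composite $K_+\to R\to R/I$ is zero. Hence the composite
\[
C\xrightarrow{\ t\ }C\longrightarrow C\otimes^{\mathbf L}_RR/I
\]
is zero in the derived category.

Finitely generated graded projective $R\otimes_\kk D$-modules are free, so we may replace $C$ by a bounded complex of free modules of finite rank. The composite above is then null-homotopic, and the homotopy descends to $C/IC$. Finally, the sheaf associated with $C$ is $\cF$, so $\chi(C)$ is the rank of $\cF$.
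\end{proof}

\begin{remark}
In characteristic $p>0$, Step 2 needs no $K$-theory. There $\alpha^p=1$, and Gabber's theorem \cite{dJ} provides a nonzero twisted vector bundle $\cF'$ directly. In characteristic zero, some change of coefficients is necessary when $n\geq3$. Indeed, for $D=\kk$, taking traces of the homotopy relation would give $\chi(C)\,t\in I$.
\end{remark}

\subsection{From the complex to a configuration}\label{sec:finite}
Let $T=\kk[x_1,\dots,x_n,y_1,\dots,y_n]$, with its $\Z^{2n}$-grading. We make $T$ an $R$-algebra by $z_i\mapsto x_iy_i$, so that $t$ has degree $(2,\dots,2)$. The \emph{weight} of a degree $g=(a,b)$ is $\nu(g)=a-b\in\Z^n$.

The next lemma produces a finite complex over $\kk$. Away from the boundary of a large box, its generators of weight zero have a surplus in even homological degrees, and there are almost no other generators of small weight.

\begin{lemma}\label{lem:finite}
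There are integers $w\geq0$ and $\beta_+>\beta_-\geq0$ with the following property. For all $L\geq1$ and $\delta>0$, there are an integer $N\geq1$ and a complex $P$ of free $\Z^{2n}$-graded $T$-modules of finite rank, in homological degrees $0,\dots,w+2n$, such that:
\begin{enumerate}
\item multiplication by $t$ on $P$ has a null-homotopy of degree $(2,\dots,2)$;
\item for $g\in\{1,\dots,L\}^{2n}$, the numbers $N_+(g)$ and $N_-(g)$ of generators of degree $g$, in even and in odd homological degrees respectively, satisfy
\[
\beta_\pm-\delta\leq N_\pm(g)/N\leq\beta_\pm+\delta\ \ \text{if }\nu(g)=0,\qquad N_\pm(g)/N\leq\delta\ \ \text{if }0<\|\nu(g)\|_\infty<n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $C$ from Proposition~\ref{prop:complex}. After an even shift, it lies in homological degrees $0,\dots,w$. Let $\beta_+$ and $\beta_-$ be the dimensions over $D$ of the even and the odd homology of $C\otimes_R\kk$. Then $\beta_+-\beta_-=\chi(C)>0$.

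\smallskip
\emph{Step 1: a periodic complex.} Let $E=C\otimes_RT/(x_1^n,\dots,x_n^n)$. Since $R$ has weight zero, $E$ is graded by weight, with $C$ placed in weight zero. Each weight space $E_\nu$ is finite dimensional over $D$. The ideal $I$ maps into $(x_1^n,\dots,x_n^n)$, so there is a $T\otimes_\kk D$-linear map $h$ of weight zero with $dh+hd=t$ on $E$.

Resolving $T/(x_1^n,\dots,x_n^n)$ by its Koszul complex gives
\[
\Tor^T(E,\kk)=H(C\otimes_R\kk)\otimes\textstyle\bigwedge(\theta_1,\dots,\theta_n),
\]
where $\theta_i$ has the weight of $x_i^n$. Thus $\Tor^T(E,\kk)$ vanishes in the weights with $0<\|\nu\|_\infty<n$. In weight zero, its even and odd parts have dimensions $\beta_+$ and $\beta_-$.

Define a $\Z^{2n}$-graded complex by $\widehat E(g)=E_{\nu(g)}$, and regard $h$ as a map of degree $(2,\dots,2)$ on it. The Koszul complex of $\widehat E$ on all $2n$ variables has homology $\Tor^T(E,\kk)_{\nu(g)}$ in degree $g$.

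\smallskip
\emph{Step 2: a finite dimensional approximation.} Let $\Omega=\{0,\dots,L\}^{2n}$, and choose a $D$-basis of $\widehat E_j(g)$ for each $j$ and each $g\in\Omega$. Between these spaces, the maps $d$, $h$, $x_i$, $y_i$ are matrices acting on the left of column vectors. Let $Q\subseteq D$ be a finite set containing $1$ and all their entries. Given a finite dimensional $\kk$-subspace $V\neq0$ of $D$, let $V_r$ be the $\kk$-span of $Q^rV$.

For $g\in\Omega$, let $E'_j(g)\subseteq\widehat E_j(g)$ consist of the vectors whose coordinates lie in $V_{w-j+|g|}$. For $g\notin\Omega$, put $E'_j(g)=0$. Each of $d$, $h$, $x_i$, $y_i$ increases $w-j+|g|$ by at least one, and $\Omega$ is order-convex. So $E'$ is a complex of finite dimensional graded $T$-modules, on which $dh+hd=t$ still holds. Let $P$ be its minimal free resolution. It lies in homological degrees $0,\dots,w+2n$. It satisfies (1), because multiplication by $t$ on $E'$ is zero in the graded derived category.

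\smallskip
\emph{Step 3: counting generators.} The generators of $P$ are counted by the Koszul homology of $E'$. Fix $g\in\{1,\dots,L\}^{2n}$. The Koszul complex of $E'$ in degree $g$ involves only degrees in $\Omega$. It is the subcomplex of the Koszul complex of $\widehat E$ that consists, in total homological degree $q$, of the vectors with coordinates in $V_{w+|g|-q}$.

Consider one differential of the larger complex, of rank $s$ over $D$. It is injective on the span of some $s$ basis vectors, and its image projects injectively onto some $s$ coordinates. So its restriction to the subcomplex has rank over $\kk$ between $s\dim V$ and $s\dim V_{r}$, where $r=w+2nL+1$.

By Lemma~\ref{lem:D}(2), applied to $Q^r$, we can choose $V$ with $\dim V_r/\dim V$ arbitrarily close to $1$. Put $N=\dim V$. The dimensions and ranks in the subcomplex, divided by $N$, are then arbitrarily close to the dimensions and ranks over $D$ in the larger complex. The same follows for homology. There are finitely many $g$, so Step 1 gives (2).
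\end{proof}

\begin{proposition}\label{prop:config}
For every $n\geq1$, there is a $2$-configuration in $\R^{2n}$ of cost at least $n/2$.
\end{proposition}

\begin{proof}
Let $w$ and $\beta_\pm$ be as in Lemma~\ref{lem:finite}, and put $B=n+2(w+2n)$. Since $\beta_+>\beta_-$, we can choose $L>2B$, and then $\delta>0$, such that
\begin{equation}\label{eq:count}
(L-2B)^n(\beta_+-\delta)>L^n\beta_-+L^{2n}\delta .
\end{equation}
Let $P$ and $N$ be given by the lemma. Choose homogeneous bases for the terms of $P$. Let $X$ and $Y$ be the sets of basis elements in even and in odd homological degrees. If $u$ has degree $g(u)$ and homological degree $q(u)$, put $p(u)=g(u)-2q(u)$.

Setting all variables equal to $1$ turns the differential and the homotopy into matrices $\partial$ and $s$ over $\kk$, with $\partial^2=0$ and $\partial s+s\partial=1$. These relations imply $\partial s\partial=\partial$ and $\partial s^2=s^2\partial$. So $s'=s\partial s$ satisfies $\partial s'+s'\partial=1$ and $(s')^2=0$. Therefore $\partial+s'$ is an involution that exchanges the even and odd parts. Let $F$ and $G$ be its two blocks.

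A nonzero entry of $\partial$ from $u$ to $v$ has $g(v)\leq g(u)$ and $q(v)=q(u)-1$. A nonzero entry of $s'$ has $g(v)\leq g(u)+4$ and $q(v)=q(u)+1$. In both cases $p(v)\leq p(u)+2$, so we have a $2$-configuration.

Suppose that a bijection $\sigma\colon X\to Y$ satisfies $\|p(u)-p(\sigma u)\|_\infty<n/2$ for all $u$. The points $p(u)$ and $g(u)$ have the same weight. Hence
\[
\|\nu(g(u))-\nu(g(\sigma u))\|_\infty<n\qquad\text{and}\qquad\|g(u)-g(\sigma u)\|_\infty\leq B .
\]
Let $S\subseteq X$ consist of the generators whose degree is $(a,a)$ for some $a\in\{B+1,\dots,L-B\}^n$. It has at least $(L-2B)^n(\beta_+-\delta)N$ elements. Every element of $\sigma(S)$ is an odd generator whose degree $g$ lies in $\{1,\dots,L\}^{2n}$ and has $\|\nu(g)\|_\infty<n$. There are at most $(L^n\beta_-+L^{2n}\delta)N$ of those. This contradicts \eqref{eq:count}.
\end{proof}

\begin{theorem}\label{thm:lower}
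For every $n\geq1$, there are $1$-interleaved finite sums of hooks $M$ and $N$ over $\R^n$ with $\dB(\Brk(M),\Brk(N))\geq n/4$. There are also $1$-interleaved finite sums of rectangle modules over $\R^n$, and of free modules over $\R^{2n}$, whose barcodes are at bottleneck distance at least $n/4$.
\end{theorem}

\begin{proof}
Halve the positions in Proposition~\ref{prop:config}, and apply Lemma~\ref{lem:config}. By Theorem~\ref{thm:facts}(1), the rank exact decomposition of a finite sum of hooks is its barcode, with empty negative part. So $\dB$ agrees with $d_B$ on these modules.
\end{proof}

\section{Consequences}

We first treat the usual exact structure. Let $\beta_\pm(M)$ now denote the pair formed by the even and the odd multigraded Betti numbers of $M$, viewed as multisets of free modules. For $n\geq3$, the next bound improves the constant $n^2-1$ of \cite{OS}.

\begin{corollary}\label{cor:betti}
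For all fp modules $M$ and $N$ over $\R^n$, we have $\dB(\beta_\pm(M),\beta_\pm(N))\leq(n+1)\,d_I(M,N)$. The constant cannot be smaller than $\lfloor n/2\rfloor/4$.
\end{corollary}

\begin{proof}
Minimal free resolutions have length at most $n$ and satisfy Theorem~\ref{thm:facts}(2), by \cite{OS}. Repeat the proof of Proposition~\ref{prop:shifted} with $p(u)\in\R^n$ the grade of the generator, $0\leq k_u\leq n$, $c=n+1$ and $\Phi(u)=|p(u)|-(n-1)k_u$, and with every summand counted as long. Claim~1 holds because $1+\kappa\leq c$ and $(n-1)(1+\kappa)-c<(n-1)\kappa$. Claim~2 is vacuous, since $GF=1$ for free modules. The lower bound comes from the free modules of Theorem~\ref{thm:lower}, after appending a zero coordinate to their grades if $n$ is odd.
\end{proof}

Call a dissimilarity on finite signed barcodes \emph{balanced} if its value does not change when a multiset is moved from the negative part of one argument to the positive part of the other. By \cite[Proposition~6.6]{BOOS}, there is a largest balanced dissimilarity $d_{\mathsf m}$ that satisfies $d_{\mathsf m}(\Brk(M),\Brk(N))\leq d_I(M,N)$ for all fp modules $M$ and $N$.

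\begin{corollary}\label{cor:universal}
On finite signed barcodes consisting of hooks, $\dB/(2n-1)\leq d_{\mathsf m}\leq\dB$. The denominator cannot be smaller than $n/4$.
\end{corollary}

\begin{proof}
The dissimilarity $\dB/(2n-1)$ is balanced, so Theorem~\ref{thm:upper} gives the first inequality. The second is part of \cite[Proposition~6.7]{BOOS}. For the modules of Theorem~\ref{thm:lower}, we have $d_{\mathsf m}\leq1$ and $\dB\geq n/4$.
\end{proof}

Finally, let $F$ be an invertible matrix with columns indexed by $X$ and rows indexed by $Y$. Form the directed graph with an arrow $u\to v$ when $F_{vu}\neq0$, and an arrow $v\to u$ when $(F^{-1})_{uv}\neq0$. Bjerkevik's conjecture on constrained invertibility problems \cite[Section~6]{Bj25} predicts a bijection $X\to Y$ whose pairs are joined, in both directions, by directed paths of length bounded independently of $F$.

\begin{corollary}\label{cor:CI}
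For every field and every $c\geq1$, there is an invertible matrix for which no bijection $\sigma\colon X\to Y$ has directed paths of length at most $c$ from $u$ to $\sigma u$ and from $\sigma u$ to $u$ for all $u\in X$.
\end{corollary}

\begin{proof}
Take the configuration of Proposition~\ref{prop:config} with $n>4c$. Such paths would give $\|p(u)-p(\sigma u)\|_\infty\leq2c<n/2$ for all $u$.
\end{proof}

\appendix
\section{The coefficient ring}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:D}]
In positive characteristic take $D=V=\kk$. The ring in (1) is then zero.

In characteristic zero, let $A_m$ be the $m$th Weyl algebra over $\kk$. It is a Noetherian domain, so it has a division ring of fractions $D_m$. Put $D=\bigcup_mD_m$.

For (1), let $W=\Q\langle x,\partial\rangle/(\partial x-x\partial-1)$. The inclusion $B\otimes_\kk D_m\to B\otimes_\kk D_{m+1}$ factors through $(B\otimes_\kk D_m)\otimes_\Q W$. By the K\"unneth formula, the first map of this factorization acts on Hochschild homology over $\Q$ by $\omega\mapsto\omega\otimes[1]$. This is zero, because $1$ is a commutator in $W$. Hochschild homology commutes with filtered colimits, so $HH_*(B\otimes_\kk D)=0$. Connes' exact sequence then gives $HC_*(B\otimes_\kk D)=0$.

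For (2), choose $m$ with $Q\subseteq D_m$, and a nonzero $s\in A_m$ with $Qs\subseteq A_m$. Let $A_m^{\leq r}$ be the span of the monomials of total degree at most $r$, and take $V=sA_m^{\leq r}$. Then $V+QV\subseteq A_m^{\leq r+r_0}$ for some $r_0$ that does not depend on $r$. Since $\dim A_m^{\leq r}=\binom{r+2m}{2m}$, any sufficiently large $r$ works.
\end{proof}

\end{document}
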